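\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\tS}{\widetilde{S}}
\newcommand{\ep}{\varepsilon}
\newcommand{\negl}{\mathrm{negl}}
\newcommand{\bone}{\mathbf{1}}

\begin{document}

\title{Asymptotic optimality of the SIEVE cache under independent requests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
SIEVE is a cache eviction rule which keeps the cached items in their order of insertion, with one
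bit per item and one moving pointer. We study its miss ratio under independent requests as the cache
size $n$ tends to infinity. Under an explicit condition on the popularity profile, we prove that the
long-run miss ratio is asymptotic to that of the ideal cache holding the $n$ most popular items,
although the rule has no parameter, no counters and no record of evicted items. The condition holds
for Zipf laws with any exponent $\alpha>2/3$ on a catalog proportional to the cache, and with any
exponent $\alpha>1$ on an infinite catalog. In the same regime LRU, FIFO and CLOCK exceed the optimum
by a constant factor. The proof follows the cache from one sweep of the pointer to the next. The bits
are conditionally independent given their ages, a sweep contains on average of order $n\log n$
misses, and a small reserve of unpopular items makes short sweeps rare.
\end{abstract}

\keywords{Cache replacement, SIEVE, independent reference model, Zipf law, miss ratio, asymptotic
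optimality, characteristic time, Poisson embedding}

\maketitle
\allowdisplaybreaks

\section{Introduction}

The miss ratio of a cache fed by independent, identically distributed requests has been studied
since the work of King \cite{King} and of Aho, Denning and Ullman \cite{ADU} in 1971. In this
independent reference model, no rule which does not see the future can do better than keeping the $n$
most popular items, where $n$ is the size of the cache. A practical rule does not know the
popularities, and the basic question about it is how far it stays from this optimum when $n$ is large.
For the least recently used rule (LRU) the answer was given by Fagin \cite{Fagin} and Jelenkovi\'c
\cite{Jel}: for Zipf popularities, the miss ratio exceeds the optimal one by a constant factor.

SIEVE was introduced in 2024 by Zhang, Yang, Yue, Vigfusson and Rashmi \cite{SIEVE}. Like the
classical CLOCK rule \cite{Corbato}, it uses one bit per cached item and a pointer, called the hand,
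which moves through the cache in search of an item whose bit is not set. The only difference is that
a new item is put at the end of the list, and not in the place of the evicted one. On a large
collection of web traces this small change gave miss ratios lower than those of much more elaborate
rules, and SIEVE has been implemented in several production cache libraries \cite{SIEVE}. To our
knowledge its miss ratio in the independent reference model has remained undetermined. The available
analyses concern a randomized variant \cite{WDV1} or are approximations \cite{TK}.

In this paper we prove that SIEVE is asymptotically optimal for a large class of popularity laws:
its long-run miss ratio, divided by the optimal one, tends to $1$ as $n\to\infty$
(Theorem \ref{thm-main}). The class contains the Zipf laws with exponent $\alpha>2/3$, whatever the
ratio of the catalog size to the cache size, and the Zipf laws with $\alpha>1$ on an infinite catalog
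(Proposition \ref{prop-zipf}). It follows that for these laws and large caches SIEVE beats LRU, FIFO
and CLOCK by a constant factor (Proposition \ref{prop-clock}). For $\alpha\le2/3$ our result covers
only a range of catalog sizes, and we do not know the limit outside that range.

The reason for the optimality is that the hand slows down. Once it has passed the old items, it
trails behind the newly inserted ones, and it gains one position only when one of them is requested
again before its eviction. Catching up takes of order $n\log n$ misses, whereas a revolution of the
hand of CLOCK takes at most $n$. Two old items whose popularities differ by a constant factor
therefore have eviction probabilities which differ by a power of $n$. The difficulty is that the
length of the sweeps is unstable. After an unusually long sweep almost all bits are set, the next
sweep is then very short, and the one after it discards a positive fraction of the cache. Such
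collapses do occur, and repairing the damage may take a number of sweeps which is polynomial in $n$.
Most of the proof consists in showing that they are rare even on that time scale.

\subsection{Literature review}

Most approximations of caches replace the capacity constraint by a deterministic characteristic time
after which an unrequested item is evicted. For LRU this goes back to Fagin \cite{Fagin} and to Che,
Tung and Wang \cite{Che}; see \cite{FRR,JNT} for justifications and \cite{GLM} for extensions to many
other rules. For Zipf popularities with $\alpha>1$, Jelenkovi\'c \cite{Jel} showed that the ratio of
the LRU miss ratio to the optimum tends to $(1-1/\alpha)\Gamma(1-1/\alpha)^\alpha$. The corresponding
asymptotics for random replacement are in \cite{Gallo}.

The closest works are three recent papers. Wang, Desnoyers and Van Houdt \cite{WDV1} study, through a
mean-field model, a variant of SIEVE and CLOCK in which the scan of the hand is replaced by random
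probing. This removes the trailing of the hand on which our result depends. In \cite{WDV2} they give a
characteristic time approximation for CLOCK and its versions with counters. Tanvir and Kesidis
\cite{TK} propose an approximation for SIEVE itself, with one characteristic time for the first
examination of an item by the hand and another for the later ones. The distinction between these two
kinds of examination is also central here. The authors of \cite{SIEVE} already describe informally
how the hand sifts out unpopular items.

It is known that the optimum can be approached by making admission to the cache difficult. Examples
are persistent-access caching \cite{JR} and LRU with a small insertion probability \cite{GLM}. There
optimality appears in the limit of a tuning parameter. In SIEVE the dynamics make lasting admissions
rare without any such parameter.

On the technical side, we write the number of unset bits as a sum of conditionally independent
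indicators whose probabilities are functions of ages, and compare it with its conditional mean. Pang
and Pardoux \cite[Section 5]{PP} use this device for the infection ages in an epidemic, on bounded time
intervals. We need it for counts of size $o(n)$ and in the stationary regime, so we combine it with
exponential bounds and drift inequalities.

\subsection{Organization of the paper}
Section \ref{sec-model} defines the model, decomposes it into sweeps and states the main theorem.
Section \ref{sec-zipf} treats Zipf laws, and Section \ref{sec-clock} compares SIEVE with the classical
rules. The main theorem is proved in Section \ref{sec-proof}, except for an ergodic statement which is
left to the Appendix.

\subsection{Notation}
We write $x\wedge y$ and $x\vee y$ for the minimum and the maximum, $x^+=x\vee0$, and $|B|$ for the
cardinality of a set $B$. Processes are right-continuous, $Z(t-)$ is a left limit, and $(\cF_t)$ is the
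filtration generated by the initial state and the requests. Item $i$ has popularity $p_i$, and for a
set $B$ of items we put
\[
p(B)=\sum_{i\in B}p_i,\qquad W(B)=\sum_{i\in B}p_i^2 .
\]
The letters $c$ and $C$ denote positive constants which do not depend on $n$ and may change from line
to line. Inequalities are asserted for all sufficiently large $n$.

\section{Model and main result}\label{sec-model}

\subsection{Model description}

Fix $\beta\in(1,\infty]$. The catalog is $\cN=\{i\in\{1,2,\dots\}:i\le\beta n\}$. Item $i$ is requested
at the points of a Poisson process of rate
\[
p_i=f(i/n),
\]
independently of the other items, where $f$ is a decreasing function. The successive requests are then
i.i.d.\ with law proportional to $(p_i)$.

The cache is a list of $n$ distinct items, ordered from the \emph{tail} to the \emph{head}. Each cached
item is marked or unmarked, and the hand points at one of them. A \emph{step} takes the hand to the
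next item towards the head, or from the head back to the tail. A request for a cached item marks it
and changes nothing else. A request for an uncached item $x$ is a \emph{miss}, and has the following
effect \cite[Algorithm 1]{SIEVE}.
\begin{enumerate}
\item As long as the item under the hand is marked, its mark is removed and the hand makes a step.
\item The item under the hand is evicted, and the hand makes a step.
\item The item $x$ is added, unmarked, as the new head.
\end{enumerate}

Let $O(t)$ be the set of uncached items at time $t$. The intensity of misses is $p(O(t))$, and
\begin{equation}\label{eq-Mn}
p(O(t))\ge M_n:=p(\{i>n\}).
\end{equation}
This bound holds for every non-anticipating rule, so the optimal miss ratio is
$r_n^*=M_n/p(\cN)$.

Let $T_1<T_2<\cdots$ be the times of the misses during which the hand goes back from the head to the
tail. We call $[T_k,T_{k+1})$ the $k$-th \emph{sweep} and denote its length by $L_k$. Let $U(t)$ be the
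set of unmarked items lying between the hand and the head, both included. We put
\[
u(t)=|U(t)|,\qquad Y_k=u(T_k)\ge1,\qquad S(t)=O(t)\cup U(t).
\]
The items of $S(t)$ are called \emph{exposed}, and the others \emph{safe}. A request for an item of
$U(t-)$ is called a \emph{rescue}.

Inside a sweep, $U$ is a first-in first-out queue. A miss evicts the first item of $U$ and appends the
requested item, so it changes neither $u$ nor $S$. A rescue removes one item from both $U$ and $S$. A
request for a safe item affects neither set. In particular, $u$ and $S$ decrease during a sweep. A miss
which finds $u\ge2$ does not end the sweep, since the first item of $U$ is not the head. Once $u\le1$,
one of the next two misses ends it: if the first does not, then afterwards $U$ contains at most the
head.

Consider now the end of sweep $k$. There are $n-1$ or $n$ safe items at time $T_{k+1}-$. The hand
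removes the mark of each such item $i$ exactly once on its way from the tail to the head, at a time
$\tau_i\in[T_k,T_{k+1}]$. We call $T_{k+1}-\tau_i$ the \emph{age} of its bit, and define
\[
V_{k+1}=\{i\notin S(T_{k+1}-):\ i\text{ is not requested in }(\tau_i,T_{k+1}]\}.
\]
Then $Y_{k+1}\ge|V_{k+1}|$, and
\begin{equation}\label{eq-next}
S(T_{k+1})=S(T_{k+1}-)\cup V_{k+1},\quad\text{unless }|V_{k+1}|=1\text{ and }Y_{k+1}=n.
\end{equation}
Indeed, let $x$ be the item requested at $T_{k+1}$. If $u(T_{k+1}-)=1$, the head is evicted and
$U(T_{k+1})=V_{k+1}\cup\{x\}$. If $u(T_{k+1}-)=0$, the head belongs to $V_{k+1}$, and the hand goes back
to the tail and evicts the first item of $V_{k+1}$. Then $U(T_{k+1})$ is $V_{k+1}$ with that item replaced
by $x$, except when that item is the head. In the latter case $|V_{k+1}|=1$, the hand removes all marks
and goes back to the tail a second time, and $Y_{k+1}=n$.

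\subsection{Asymptotic optimality}

\begin{assumption}\label{as-f}
The function $f$ is positive, continuous and strictly decreasing on $(0,\beta]$, or on $(0,\infty)$ if
$\beta=\infty$. Moreover $\int_1^\beta f(x)dx<\infty$, and $f(x)\le Cx^{-C}$ for $x\le1$.
\end{assumption}

Under this assumption $M_n/n\to\int_1^\beta f>0$, and $p(\cN)+W(\cN)\le n^C$. We define
\[
a=\inf f,\qquad b=f(1),\qquad \kappa=\frac{\int_1^\beta f(x)^2dx}{\int_1^\beta f(x)dx}.
\]
Thus $a$ and $b$ are the extreme popularities outside the ideal cache, and $\kappa\in(a,b)$ is the
limiting mean popularity of an item missed by the ideal cache.

\begin{assumption}\label{as-tail}
At least one of the following two inequalities holds:
\[
\text{\rm(A)}\quad ab<2(\kappa^2-a^2),\qquad\qquad\text{\rm(B)}\quad ab<\kappa^2 .
\]
\end{assumption}

\begin{remark}
If $\beta=\infty$, then $a=0$ and Assumption \ref{as-tail} always holds.
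\end{remark}

The following theorem is proved in Section \ref{sec-proof}.

\begin{theorem}\label{thm-main}
Under Assumptions \ref{as-f} and \ref{as-tail}, there is a deterministic sequence $\epsilon_n\to0$ such
that the following holds almost surely, for all large $n$ and every initial state. The fraction of
misses among the first $j$ requests converges as $j\to\infty$, and its limit $r_n$ satisfies
\[
r_n^*\le r_n\le(1+\epsilon_n)\,r_n^* .
\]
Moreover, the long-run average number of misses per sweep lies between $cn\log n$ and $Cn\log n$.
\end{theorem}

\begin{remark}
The following heuristic, which is not part of the proof, explains the exponents that appear below.
During a sweep $u$ decreases at a rate close to $\kappa u$, so $L_k\approx\kappa^{-1}\log Y_k$. If the cache
were ideal, we would have $Y_{k+1}\approx ne^{-bL_k}$. This recursion has the fixed point
$Y=n^{\kappa/(\kappa+b)}$, which is unstable because $b>\kappa$. But every sweep also admits some items of
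popularity close to $a$. They build up a reserve of size $N\approx n^{(\kappa+a)/(\kappa+b)}$, which
guarantees $Y_{k+1}\gtrsim Ne^{-aL_k}$. A dip of $\log Y$ is thus followed by a peak $b/\kappa$ times as
large, and a peak by a dip at most $a/\kappa$ times as large. Condition (B) says that these
oscillations are damped. Condition (A) says that the reserve makes collapses rare even if they are not.
\end{remark}

\section{Zipf popularities}\label{sec-zipf}

The Zipf law with exponent $\alpha>0$ corresponds to $f(x)=x^{-\alpha}$. It satisfies Assumption
\ref{as-f} if $\beta<\infty$ or $\alpha>1$. Let $g(z)=\sinh(z)/z$, with $g(0)=1$. For $\beta<\infty$ we put
\[
J(\alpha,\beta)=\frac{g\big((2\alpha-1)\log\sqrt\beta\,\big)}{g\big((1-\alpha)\log\sqrt\beta\,\big)}.
\]

\begin{prop}\label{prop-zipf}
For the Zipf law, the conclusions of Theorem \ref{thm-main} hold in each of the following cases:
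\begin{itemize}
\item[(i)] $\alpha>1$ and $\beta=\infty$;
\item[(ii)] $\alpha>2/3$ and $1<\beta<\infty$;
\item[(iii)] $\alpha\le2/3$, $1<\beta<\infty$ and $J(\alpha,\beta)^2>\frac12+\beta^{-\alpha}$.
\end{itemize}
\end{prop}

\begin{remark}
For $\alpha=2/3$, case (iii) means $\beta>2^{3/2}$. For $\alpha=0.6$ we have
$J=1/\cosh(0.1\log\beta)$, and case (iii) includes $10\le\beta\le1000$. For each $\alpha<2/3$, Assumption
\ref{as-tail} fails when $\beta$ is large. We expect that collapses then prevent optimality, but we have
not proved this.
\end{remark}

\begin{proof}
In case (i) we have $a=0$. Let $\beta<\infty$, so that $a=\beta^{-\alpha}$ and $b=1$. For real $s$,
\[
\int_1^\beta x^{-s}dx=\beta^{(1-s)/2}\,(\log\beta)\,g\big((1-s)\log\sqrt\beta\,\big).
\]
Since $g$ is even, this gives $\kappa^2=ab\,J(\alpha,\beta)^2$. As $g$ is strictly increasing on
$[0,\infty)$, condition (B) is equivalent to $|2\alpha-1|>|1-\alpha|$, that is, to $\alpha>2/3$. Condition (A)
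is the inequality in (iii).
\end{proof}

\section{On the content of the cache and the classical rules}\label{sec-clock}

Let $m(t)$ be the number of uncached items among $1,\dots,n$. Their places are taken by items of
popularity less than $b$, so $p(O(t))-M_n\ge\sum_{l=1}^{m(t)}(p_{n+1-l}-b)$. Since $f$ is strictly
decreasing, for each $\delta>0$ there is $c_\delta>0$ such that
\begin{equation}\label{eq-gap}
m(t)\ge\delta n\quad\Longrightarrow\quad p(O(t))\ge M_n+c_\delta n .
\end{equation}

\begin{coro}
Under the assumptions of Theorem \ref{thm-main}, the long-run time average of $m(t)$ is $o(n)$.
\end{coro}

\begin{proof}
By \eqref{eq-Mn} and \eqref{eq-gap}, $m(t)\le\delta n+(p(O(t))-M_n)/c_\delta$. The time average of the
intensity $p(O(t))$ is the long-run rate of misses, namely $r_np(\cN)=M_n+o(n)$.
\end{proof}

Under LRU and FIFO, an item which is not requested during $n$ consecutive misses is uncached after
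them. The same holds for CLOCK with $2n$ misses, since each miss advances its hand. This property is
enough to exclude optimality.

\begin{prop}\label{prop-clock}
Let Assumption \ref{as-f} hold and let $K$ be a fixed integer. Consider a non-anticipating rule under
which any item that is not requested during $Kn$ consecutive misses is uncached from then until its
next request. Then its stationary miss ratio is at least $(1+c)r_n^*$.
\end{prop}

\begin{proof}
Let $s=2Kn/M_n\le C$ and $t\ge s$. By \eqref{eq-Mn}, with probability tending to $1$ the interval $(t-s,t]$
contains at least $Kn$ misses. With probability tending to $1$, at least $\frac n4e^{-sf(1/2)}$ items
$i\in(n/2,n]$ are not requested in this interval. Hence $\E\,p(O(t))\ge(1+c)M_n$ by \eqref{eq-Mn} and
\eqref{eq-gap}.
\end{proof}

\section{Proof of asymptotic optimality}\label{sec-proof}

Let $X_k$ be the state of the cache at time $T_k$, and let $Q_k$ be the number of misses in
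$(T_k,T_{k+1}]$. The sequence $(X_k)$ is a Markov chain on a countable set. The next statement, proved in
Section \ref{sec-app}, reduces the theorem to estimates in the stationary regime.

\begin{prop}\label{prop-erg}
For large $n$ and every initial state, $(X_k)$ almost surely enters a positive recurrent class. If $\E$
denotes expectation under the stationary law of that class, then $T_k/k\to\E L_1\in(0,\infty)$ and
$(Q_1+\dots+Q_k)/k\to\E Q_1<\infty$. Consequently $r_n$ exists, and
\begin{equation}\label{eq-ratio}
\frac{r_n}{r_n^*}=\frac{\E Q_1}{M_n\,\E L_1}.
\end{equation}
\end{prop}

From now on $T_0=0$ and $(X_k)_{k\ge0}$ is stationary. All estimates are uniform in the stationary law.
We fix a small $\ep>0$ and put
\begin{gather*}
\kappa'=\kappa-\ep,\qquad a_1=a+\ep,\qquad a_2=a+\ep/2,\\
b_0=f(1+\ep),\qquad b_1=f(1-\ep),\qquad b_2=f(1-2\ep),\\
\gamma=\ep^3,\qquad \ell=\frac{\kappa'}{\kappa'+b_1},\qquad \nu=\frac{\kappa'+a_2}{\kappa'+b_1}-\gamma .
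\end{gather*}
We take $\ep<\frac14\wedge(\beta-1)$ so small that $a_1<\kappa'$, $4\gamma<\ell$ and $\ell<\nu<1$. The constants
$c$ and $C$ may depend on $\ep$. We write $o_\ep(1)$ for a number which does not depend on $n$ and tends to
$0$ with $\ep$.

We write $\negl$ for a quantity which is $O(n^{-A})$ for every $A$. A statement holds \emph{with
overwhelming probability} (w.o.p.) if it fails with probability $\negl$. Polynomially many such statements
hold together w.o.p., and their failure contributes $\negl$ to the expectation of any variable whose
$L^2$ norm is at most $n^C$. In Lemmas \ref{lem-miss}--\ref{lem-bits}, probabilities may be taken
conditionally on the past at the starting time, $t_0$ or $T_k$, and the bounds are uniform in the state
at that time.

Two standard facts are used repeatedly. First, if $Z$ is a sum of independent variables with values in
$[0,v]$, or a Poisson variable and $v=1$, then Bernstein's inequality gives, for each fixed $\zeta>0$,
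\begin{equation}\label{eq-bern}
|Z-\E Z|\le\zeta\,\E Z+v\log^2n\quad\text{w.o.p.}
\end{equation}
Second, a counting process whose intensity is at least (at most) $\rho$ up to a stopping time can be
coupled so as to contain (be contained in) a Poisson process of rate $\rho$ up to that time.

\subsection{Upper bound on the length of a sweep}

\begin{lemma}\label{lem-miss}
Let $t_0$ be a stopping time, let $y$ be $\cF_{t_0}$-measurable with $u(t_0)\vee n^\gamma\le y\le n$, and let
$\bar w=(1+\zeta)y/M_n$ for a fixed $\zeta\in(0,1]$. W.o.p., for all $t\in[t_0,t_0+1]$ the interval
$(t,t+\bar w]$ contains more than $y$ misses. In that case, if $t$ lies in the same sweep as $t_0$, no item
of $U(t)$ remains in the queue beyond time $t+\bar w$ in this sweep, and every item $i$ which is safe at
time $t$ has $\tau_i\le t+\bar w$.
\end{lemma}

\begin{proof}
By \eqref{eq-Mn} the misses contain a Poisson process of rate $M_n$. Each of the intervals considered
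contains an interval of length $(1+\zeta/2)y/M_n$ which starts on the grid
$t_0+\frac{\zeta y}{2M_n}\mathbb Z$. There are polynomially many of these, and \eqref{eq-bern} applies to
each. Finally, $u(t)$ misses remove all items of $U(t)$ from the queue, and one more takes the hand past
all items which are safe at time $t$.
\end{proof}

Let $\kappa_n=W(\{i>n\})/M_n$, so that $\kappa_n\to\kappa$. If the complement of a set $B\subset\cN$ has at most
$n$ elements, then
\begin{equation}\label{eq-kappa}
\sum_{i\in B}p_i(p_i\wedge b)\ge\kappa_n\,p(B).
\end{equation}
To see this, put $d_i=p_i(p_i\wedge b-\kappa_n)$. We have $\sum_{i>n}d_i=0$, and
$d_i\ge b(b-\kappa_n)\ge d_j\vee0$ whenever $i\le n<j$. The set $B$ is obtained from $\{i>n\}$ by deleting
some items and adding at least as many items $i\le n$. Hence $\sum_{i\in B}d_i\ge0$.

\begin{lemma}\label{lem-tail}
For all real $s$,
\begin{equation}\label{eq-tail}
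\P(L_k>s\mid\cF_{T_k})\le CY_k^2e^{-2\kappa's}+\negl ,
\end{equation}
and $\E[L_k^2\mid\cF_{T_k}]\le Cn^2$. In particular, $L_k\le\log^2n$ w.o.p.\ and $\E L_k\le C\log n$.
\end{lemma}

\begin{proof}
Let $j_0=\lfloor n^{1/5}\rfloor$, $m=\lfloor n^{1/4}\rfloor$ and $\kappa''=\kappa-\ep/2$.

\textbf{Step 1.} We bound the time $D_j$ which $u$ spends at a level $j\ge2$. Put $j'=j\wedge j_0$. Let
$S$ be the exposed set when this level is reached, and let $\Lambda=p(S)\ge M_n$. The later requests for
items of $S$ form a Poisson process of rate $\Lambda$ with i.i.d.\ labels of law $p_i/\Lambda$. Until the first
rescue each of them is a miss, and a missed item stays in $U$ until the $j$-th following miss. So the
level is left at the latest when two requests whose indices differ by at most $j'$ have had the same
label. We call this a repetition.

Divide these requests into blocks of $m$. A block contains between $(m-j')j'$ and $mj'$ pairs of indices
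at distance at most $j'$. Attach an independent uniform variable on $[0,1]$ to each pair. Say that the
pair is active if both its labels are equal to some $i$ and its uniform variable is at most $b/p_i$. By
\eqref{eq-kappa}, a pair is active with probability
\[
\rho=\Lambda^{-2}\sum_{i\in S}p_i(p_i\wedge b)\in[\kappa_n/\Lambda,\ b/\Lambda].
\]
Two distinct pairs, whether disjoint or sharing an index, are both active with probability at most
$\rho b/\Lambda$. By Bonferroni's inequality, the probability $\pi$ that a block contains a repetition
satisfies
\[
\pi\ge mj'\rho\,\big(1-j'/m-mj'b/\Lambda\big)\ge\kappa''mj'/\Lambda .
\]
The index of the first such block is geometric and independent of the request times. Therefore,
conditionally on the past when level $j$ is reached,
\begin{equation}\label{eq-level}
\E\,e^{2\kappa'D_j}\le\frac{\pi}{(1-2\kappa'/\Lambda)^m-1+\pi}
\le\frac{\pi}{\pi-2\kappa'm/\Lambda}\le\frac{j'}{j'-2\kappa'/\kappa''}.
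\end{equation}
The right-hand side is bounded. At most two misses remain once $u\le1$, and they occur at rate at least
$M_n$. Summing over the levels gives $\E[L_k^2\mid\cF_{T_k}]\le Cn^2$.

Let $D$ be the time from the first instant of the sweep at which $u\le j_0$ until $T_{k+1}$. Multiplying
\eqref{eq-level} over the levels, we obtain
\begin{equation}\label{eq-D}
\E[e^{2\kappa'D}\mid\cF_{T_k}]\le C\prod_{j=3}^{Y_k\wedge j_0}\frac j{j-2}\le C(Y_k\wedge j_0)^2 .
\end{equation}

\textbf{Step 2.} We treat the levels above $j_0$. Let $\zeta=\ep/(2+b)$, and let $t_0$ be a stopping time
with $y=u(t_0)>j_0$. Apply \eqref{eq-kappa} to the set of uncached items. It shows that the popularity of
each missed item, truncated at $b$, has conditional mean at least $\kappa_n$ given the past. W.o.p.\ there
are at most $n^C$ misses in $(t_0,t_0+n]$. By Azuma's inequality, w.o.p.\ the truncated popularities of any
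$y$ consecutive ones add up to at least $(\kappa-\zeta)y$.

By Lemma \ref{lem-miss}, w.o.p.\ more than $y$ misses occur in $(t_0,t_0+2y/M_n]$. From then on, the items
of $U$ come from distinct misses among the last $y$. As long as $u>(1-\zeta)y$, the intensity $p(U)$ of
rescues is thus at least
\[
(\kappa-\zeta)y-b\zeta y=(\kappa'+\zeta)y .
\]
By \eqref{eq-bern}, w.o.p.\ $u$ reaches $\lfloor(1-\zeta)y\rfloor$ by time $t_0+2y/M_n+\zeta/\kappa'$.

If $Y_k>j_0$, at most $1+\zeta^{-1}\log(Y_k/j_0)$ such stages bring $u$ down to $j_0$. The terms $2y/M_n$
decrease geometrically and add up to at most $C$. Hence in all cases, w.o.p.,
\[
L_k\le C+\frac1{\kappa'}\log\frac{Y_k}{Y_k\wedge j_0}+D .
\]
Together with \eqref{eq-D} and Markov's inequality this proves \eqref{eq-tail}. The last assertion of the
lemma follows, since $Y_k\le n$.
\end{proof}

\subsection{Rescues during a sweep}

In this subsection $t_0$ is a stopping time with $y:=u(t_0)\ge n^\gamma$. We write $S=S(t_0)$ and
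$I=(t_0,t_0+\eta]$, where $\eta\in(0,\frac12]$ is a constant. Only the rescues of the sweep containing $t_0$ are
counted.

An item \emph{has a $w$-pair} if two of its requests in $I$ are at distance at most $w$. For item $i$ this
has probability at most $p_i^2w\eta$. If $w\le\eta$, then $I$ contains at least $\eta/(2w)$ disjoint intervals
of length $w$. Using $(1+z)e^{-z}\le e^{-(z\wedge z^2)/4}$, we get
\begin{equation}\label{eq-pair}
\P(i\text{ has no $w$-pair})\le e^{-\lambda_i},\qquad \lambda_i:=\tfrac18\,p_i\eta\,(1\wedge p_iw).
\end{equation}
In particular, $i$ has a $w$-pair with probability at least $\frac12(1\wedge\lambda_i)$.

\begin{lemma}\label{lem-pair}
Let $w\in[n^{-C},\eta]$ be $\cF_{t_0}$-measurable and satisfy $\sum_{i\in S}(1\wedge p_iw)\le y/8$. W.o.p., if $I$
contains at most $y/4$ rescues, then every item of $S$ with a $w$-pair is rescued in $I$, and $I$ contains at
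most $\eta y/w$ misses.
\end{lemma}

\begin{proof}
The expected number of distinct items of $S$ requested in $(t_0+lw,t_0+(l+2)w]$ is at most $y/4$. By
\eqref{eq-bern}, w.o.p.\ no subinterval of $I$ of length at most $w$ contains requests for more than $y/2$
distinct items of $S$.

Suppose that $I$ contains at most $y/4$ rescues. Then the sweep covers $I$, and $u\ge3y/4$ on $I$. If an item
is inserted at $s\in I$ and evicted at $s'\in I$, then all items of $U(s')$ were inserted in $(s,s']$, and
hence $s'-s>w$. So if the first request of a $w$-pair is a miss, the item is rescued at the latest by the
second. If the first request is not a miss, the item is rescued at that time or has been rescued earlier.
For the same reason, the misses in a subinterval of length $w$ concern distinct items. There are therefore
at most $\lceil\eta/w\rceil y/2\le\eta y/w$ misses in $I$.
\end{proof}

The profile $f$ may be unbounded, so we must control the very popular exposed items. The next lemma says
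that either many of them are rescued quickly, or their total weight soon becomes of order $n$.

\begin{lemma}\label{lem-heavy}
Let $h\ge1\vee b$ be a constant, $\eta=1/(16h)$ and $c_0=2^{-13}$. There is a constant $K$, depending on $h$,
such that w.o.p.\ at least one of the following holds:
\begin{itemize}
\item[(a)] at least $c_0y$ items of popularity greater than $h$ are rescued in $I$;
\item[(b)] $I$ contains at most $y/4$ rescues and at most $Kn$ misses, and $W(S(t_0+\eta))\le KM_n$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $H=\{i\in S:p_i>h\}$. Then $|H|\le n$ and $p(S\setminus H)+W(S\setminus H)\le Cn$. Rescues of items outside
$H$ have intensity at most $hy$, so w.o.p.\ there are at most $y/8$ of them in $I$. Thus w.o.p., if (a) fails,
$I$ contains at most $y/4$ rescues.

Let $w$ be the largest number in $(0,\eta]$ such that $\sum_{i\in S}(1\wedge p_iw)\le y/8$, and note that
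$w\ge n^{-C}$. By Lemma \ref{lem-pair}, w.o.p., if (a) fails, then all items of $S$ with a $w$-pair are rescued
in $I$. Put $\Sigma=\sum_{i\in H}(1\wedge\lambda_i)$. If $\Sigma\ge4c_0y$, then by \eqref{eq-pair} and
\eqref{eq-bern} w.o.p.\ at least $c_0y$ items of $H$ have a $w$-pair, so (a) holds w.o.p.

Assume now that $\Sigma<4c_0y$. For $i\in H$ we have $\lambda_i\ge(1\wedge p_iw)/128$, so that
$\sum_{i\in H}(1\wedge p_iw)\le128\Sigma\le y/16$. By the choice of $w$, either $w=\eta$ or
$w\,p(S\setminus H)\ge y/16$. In both cases $w\ge cy/n$, and Lemma \ref{lem-pair} gives the bound on the number of
misses in (b).

It remains to show that $Z=\sum_{i\in H}p_i^2\bone\{i\text{ has no $w$-pair}\}$ is at most $Cn$ w.o.p. If
$p_iw\le1$, then $p_i^2=8\lambda_i/(w\eta)$, and otherwise $p_i=8\lambda_i/\eta$. Hence
$p_i^2\le C(n/y)(\lambda_i+\lambda_i^2)$, and
\[
\E Z\le C\,\frac ny\sum_{i\in H}(\lambda_i+\lambda_i^2)e^{-\lambda_i}\le C\,\frac ny\,\Sigma\le Cn .
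\]
The terms of $Z$ with $\lambda_i>\log^2n$ vanish w.o.p. The others are at most $Cn^{1-\gamma}\log^4n$, and
\eqref{eq-bern} completes the proof.
\end{proof}

\begin{lemma}\label{lem-step}
Fix $K,\delta>0$, and suppose that $W(S)\le KM_n$. There is $c>0$ such that the following statements hold
w.o.p.
\begin{itemize}
\item[(i)] For all $s\ge0$ with $cye^{-(K+\ep)s}\ge n^\gamma$, the sweep is still in progress at time $t_0+s$,
and $u(t_0+s)\ge cye^{-(K+\ep)s}$.
\item[(ii)] Let $B$ be a deterministic set of items of popularity at least $\delta$. If $W(B\cap S)\ge\delta n$,
then the set $B'$ of items of $B$ rescued in $(t_0,t_0+\frac12]$ satisfies $W(B')\ge cy$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\bar w=(1+\zeta)y/M_n$ with $\zeta\in(0,1]$. By Lemma \ref{lem-miss}, w.o.p.\ an item rescued in $I$ either has
a $\bar w$-pair, or belongs to $U(t_0)$ and is requested by time $t_0+\bar w\wedge\eta$. By the Cauchy--Schwarz
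inequality $p(U(t_0))\le\sqrt{yW(S)}$, so the expected number of such items is at most
$\bar w\eta W(S)+(\bar w\wedge\eta)\sqrt{yW(S)}$. By \eqref{eq-bern}, w.o.p.\ the number of rescues in $I$ is at most
\begin{equation}\label{eq-rescues}
y\Big[(1+\zeta)^2K\eta+C\sqrt{\eta\wedge(y/n)}\Big]+\log^2n,
\end{equation}
where $C$ does not depend on $\eta$ or $\zeta$.

(i) Choose $\zeta$ and $\eta$ such that $(1+\zeta)^2K\eta<1-e^{-(K+\ep)\eta}$. Then choose $\delta'\in(0,1)$ so small that
\eqref{eq-rescues} is at most $y(1-e^{-(K+\ep)\eta})$ whenever $n^\gamma\le y\le\delta'n$. Let $t'$ be the first time
$t\ge t_0$ with $u(t)\le\delta'n$, so that $u(t')\ge\delta'y/2$. Since $S(t)$ decreases during the sweep, we may apply
this bound at the times $t'+l\eta$, $l=0,1,\dots$, as long as $u\ge n^\gamma$. This gives (i) with $t'$ in place of
$t_0$. The claim follows because $t_0\le t'$ and $u$ decreases.

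(ii) Choose $\eta$ so small that \eqref{eq-rescues} is at most $y/4$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq-pS}
p(S)\le M_n+\sqrt{nW(S)}\le Cn .
\end{equation}
So Lemma \ref{lem-pair} applies with $w=cy/n$, and w.o.p.\ all items of $B\cap S$ with a $w$-pair are rescued in
$I$. The items with $p_i^2w>\sqrt y$ have $\lambda_i\ge cy^{1/4}$, so w.o.p.\ they all have a $w$-pair. For the other
items of $B\cap S$ we have
\[
(p_i^2\wedge\sqrt y\,)\,(1\wedge\lambda_i)\ge c\,w\,p_i^2 .
\]
Indeed, if $p_i^2\le\sqrt y$ we use $\lambda_i\ge cw$, and if $p_i^2>\sqrt y$ we use $\lambda_i\ge c(1\wedge p_i^2w)$. We
apply \eqref{eq-bern} to these items with the weights $p_i^2\wedge\sqrt y$. Adding the two contributions, we find
that w.o.p.
\[
W(B')\ge c\,w\,W(B\cap S)-\sqrt y\log^2n\ge cy .\qedhere
\]
\end{proof}

\subsection{From one sweep to the next}

We observe each sweep one unit of time after its start. Let $\tS_k=S(T_k+1)$ if $L_k>1$, and
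$\tS_k=S(T_{k+1}-)$ otherwise. Let $R_{k+1}=S(T_{k+1})\setminus\tS_k$ be the set of items which are safe at that
moment and exposed at the start of the next sweep. Outside the exceptional case of \eqref{eq-next}, we have
$R_{k+1}=V_{k+1}\setminus\tS_k$.

Let $\cG_k$ be generated by $\cF_{T_k}$ and by the times and labels of the misses and rescues in
$(T_k,T_{k+1}]$. It determines $L_k$, the sets $U(t)$ and $S(t)$ during the sweep, and the times $\tau_i$.

\begin{lemma}\label{lem-bits}
Given $\cG_k$, the events $\{i\in V_{k+1}\}$, $i\notin S(T_{k+1}-)$, are independent, with probabilities
$e^{-p_i(T_{k+1}-\tau_i)}\ge e^{-p_iL_k}$. There is a constant $C_0$ such that, w.o.p., this probability is at most
$e^{-p_i(L_k-C_0)}$ for all $i\notin\tS_k$. Moreover, for fixed $q>0$, w.o.p.,
\begin{gather}
ne^{-b_1L_k}\le C(Y_{k+1}+\log^2n),\label{eq-lower}\\
W\big(\{i\in V_{k+1}\setminus\tS_k:p_i\ge q\}\big)\le Cne^{-qL_k}+\log^6n\qquad\text{if }L_k\ge C_0+1.\label{eq-upper}
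\end{gather}
\end{lemma}

\begin{proof}
Generate the requests after $T_k$ from two independent families of Poisson processes, using the first for an
item while it is exposed and the second once it is safe. The switches occur at stopping times, so the law of
the sweep is unchanged. The second family is independent of $\cG_k$, and item $i$ is safe at time $\tau_i$. This
proves the first assertion. Lemma \ref{lem-miss} with $t_0=T_k$ and $y=n$ shows that w.o.p.\
$\tau_i\le T_k+1+2n/M_n\le T_k+C_0$ for all $i\notin\tS_k$, which is the second.

At least $\ep n-1$ of the items outside $S(T_{k+1}-)$ have popularity at most $b_1$. Hence \eqref{eq-lower}
follows from \eqref{eq-bern} and $Y_{k+1}\ge|V_{k+1}|$.

For \eqref{eq-upper}, note that at most $Cn$ items have $p_i\ge q$, and that for these items
\[
p_i^2e^{-p_i(L_k-C_0)}\le p_i^2e^{-(p_i-q)}e^{-q(L_k-C_0)}\le Ce^{-qL_k}.
\]
W.o.p.\ no item with $p_i>\log^2n$ belongs to $V_{k+1}\setminus\tS_k$. We apply \eqref{eq-bern} to the others, with
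$v=\log^4n$.
\end{proof}

\begin{lemma}\label{lem-drift}
We have $\P(Y_k\ge cn^\ell)\ge1/4$, and w.o.p.\ any given $2\lceil\log^2n\rceil$ consecutive sweeps include one with
$Y_k\ge cn^\ell$. Moreover, let $(Z_k)$ be identically distributed variables with values in $[0,n^C]$ such that, for
some constant $c'>0$,
\[
Z_{k+1}\le\big(Z_k-c'Y_{k+1}+n^{\ell-\gamma/2}\big)^+\quad\text{w.o.p.},
\]
uniformly in $k$. Then $Z_k\le n^\ell$ w.o.p.
\end{lemma}

\begin{proof}
Suppose that $Y_k\le n^\ell$. By \eqref{eq-tail}, $\kappa'L_k\le\ell\log n+C$ with conditional probability at least $3/4$.
Since $1-b_1\ell/\kappa'=\ell$, \eqref{eq-lower} then gives $Y_{k+1}\ge cn^\ell$. So in every state
\[
\P(Y_k\vee Y_{k+1}\ge cn^\ell\mid\cF_{T_k})\ge1/2 ,
\]
and the first two assertions follow.

Let $d=2\lceil\log^2n\rceil$ and $k=d\lceil n^C\rceil$. W.o.p., for every $j$, the sum of $n^{\ell-\gamma/2}-c'Y_l$ over any $j$
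consecutive indices $l\le k$ is at most $dn^{\ell-\gamma/2}-\lfloor j/d\rfloor$. Iterating the recursion from $Z_0\le n^C$, we
obtain $Z_k\le dn^{\ell-\gamma/2}\le n^\ell$.
\end{proof}

By \eqref{eq-lower} there is $\delta_0\in(0,1)$ such that, w.o.p., $L_k<C_0+1$ implies $Y_{k+1}\ge\delta_0n$. We call
sweep $k$ \emph{large} if $Y_k\ge\delta_0n$. The exceptional case of \eqref{eq-next} also produces a large sweep.
The items of $V_{k+1}$ with $p_i<b_1$ have total weight $W$ at most $b_1^2Y_{k+1}$. Combining this with
\eqref{eq-upper} for $q=b_1$ and with \eqref{eq-lower}, we find a constant $C_1$ such that w.o.p.
\begin{equation}\label{eq-R}
W(R_{k+1})\le C_1Y_{k+1}+n^\gamma\quad\text{unless sweep $k+1$ is large.}
\end{equation}
Fix $h\ge1\vee f(c_0\delta_0)$ with $c_0h^2\ge C_1+1$. Define the stopping time $t_k=T_k+1/(16h)$ if sweep $k$ is
large, and $t_k=T_k$ otherwise.

\begin{lemma}\label{lem-W}
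W.o.p., $t_k<T_{k+1}$, $u(t_k)\ge3Y_k/4$, $W(\tS_k)\le W(S(t_k))\le CM_n$, and there are at most $Cn$ misses in
$(T_k,t_k]$. Consequently, w.o.p.,
\begin{equation}\label{eq-L}
L_k\ge c\log(Y_k/n^\gamma)-C .
\end{equation}
For fixed $\delta>0$ and any deterministic set $B$ of items of popularity at least $\delta$, w.o.p.,
\begin{equation}\label{eq-rec}
W(B\cap\tS_k)\le\delta n\vee\big[W(B\cap S(T_k))-cY_k+n^\gamma\big].
\end{equation}
\end{lemma}

\begin{proof}
Let $K$ be the constant of Lemma \ref{lem-heavy} for our $h$, and let $Z_k=(W(\tS_k)-KM_n)^+$. When
$Y_{k+1}\ge n^\gamma$ we apply that lemma at time $T_{k+1}$. If (b) holds, then $Z_{k+1}=0$. In a large sweep (a) is
impossible, because fewer than $c_0\delta_0n$ items have popularity greater than $h$. So if (a) holds, then
\eqref{eq-R} gives
\[
W(\tS_{k+1})\le W(\tS_k)+W(R_{k+1})-c_0h^2Y_{k+1}\le W(\tS_k)-Y_{k+1}+n^\gamma .
\]
When $Y_{k+1}<n^\gamma$, \eqref{eq-R} gives the same bound with $Cn^\gamma$ in place of $n^\gamma$. Lemma \ref{lem-drift} now
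shows that $W(\tS_k)\le Cn$ w.o.p.

The first assertion follows from (b) if the sweep is large. Otherwise it follows from
$W(S(T_{k+1}))\le W(\tS_k)+W(R_{k+1})$, from \eqref{eq-R} and from stationarity. If $u(t_k)\ge n^\gamma$, then
\eqref{eq-L} and \eqref{eq-rec} follow from parts (i) and (ii) of Lemma \ref{lem-step} at time $t_k$. If not, then
$Y_k<2n^\gamma$ and both are trivial for suitable constants.
\end{proof}

\subsection{The reserve of unpopular items}

We say that there is a \emph{collapse at $k$} if $|V_k|<n^{2\gamma}$, and we denote the probability of this event by
$\varphi$. The exceptional case of \eqref{eq-next} is a collapse at $k+1$.

\begin{lemma}\label{lem-reserve}
W.o.p.,
\begin{equation}\label{eq-reserve}
|V_{k+1}|+\log^2n\ge c\,(n^\nu\vee Y_k)\,e^{-a_1L_k}.
\end{equation}
Consequently, with $\varrho=\kappa'/a_1>1$,
\begin{equation}\label{eq-phi}
\varphi\le Cn^{4\gamma\varrho}\,\Big(n^{-2\nu(\varrho-1)}\wedge\big(n^{-\nu(2\varrho-1)}\,\E Y_k\big)\Big).
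\end{equation}
\end{lemma}

\begin{proof}
Let $B=\{i:a_2\le p_i\le a_1\}$ and $N_k=W(B\setminus\tS_k)$. Choose $\delta\le a_2$ such that $W(B)\ge2\delta n$. By
\eqref{eq-rec}, w.o.p.,
\begin{equation}\label{eq-N}
N_{k+1}\ge\delta n\wedge\big[W(B\setminus S(T_{k+1}))+cY_{k+1}-n^\gamma\big].
\end{equation}
Choose a $\cG_k$-measurable set $B'\subset B\setminus\tS_k$ with $W(B')\ge N_k\wedge n^\nu$ and $|B'|\le Cn^\nu$. By Lemma
\ref{lem-bits} and \eqref{eq-bern}, w.o.p.,
\[
W(B'\cap V_{k+1})\le Cn^\nu e^{-a_2L_k}+C\log^2n .
\]
For all $s\ge0$ we have
\[
n^\nu e^{-a_2s}\le n^{-\gamma}\big(n^\ell\vee ne^{-b_1s}\big).
\]
Indeed, $n^{\nu+\gamma}e^{-a_2s}$, $n^\ell$ and $ne^{-b_1s}$ coincide at $s=\log n/(\kappa'+b_1)$, and $0<a_2<b_1$. Using
\eqref{eq-lower}, we deduce that w.o.p.
\[
W(B'\cap V_{k+1})\le Cn^{-\gamma}(n^\ell+Y_{k+1})+C\log^2n .
\]

Outside the exceptional case of \eqref{eq-next}, the set $B\setminus S(T_{k+1})$ contains $B'\setminus V_{k+1}$. In the
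exceptional case $Y_{k+1}=n$, and \eqref{eq-N} gives $N_{k+1}\ge n^\nu$. Thus $Z_k=(n^\nu-N_k)^+$ satisfies the recursion
of Lemma \ref{lem-drift}. Since $\ell<\nu$, it follows that $N_k\ge n^\nu/2$ w.o.p.

By \eqref{eq-N} we also have $N_k\ge\delta n\wedge(cY_k-n^\gamma)$. Therefore $|B\setminus\tS_k|\ge c(n^\nu\vee Y_k)$ w.o.p. Given
$\cG_k$, each item of this set belongs to $V_{k+1}$ with probability at least $e^{-a_1L_k}$, independently of the
others. This proves \eqref{eq-reserve}.

By \eqref{eq-reserve}, w.o.p.\ a collapse at $k+1$ requires $e^{a_1L_k}>c(n^\nu\vee Y_k)n^{-2\gamma}$. Hence by
\eqref{eq-tail},
\[
\varphi\le Cn^{4\gamma\varrho}\,\E\big[Y_k^2(n^\nu\vee Y_k)^{-2\varrho}\big]+\negl .
\]
The variable in brackets is at most $n^{-2\nu(\varrho-1)}$, and also at most $Y_kn^{-\nu(2\varrho-1)}$.
\end{proof}

\subsection{The frequency of collapses}

Let $G_k=W(\{i\in\tS_k:i\le(1-2\ep)n\})$ be the weight of the popular items which are still exposed. We first
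show that it decreases between collapses.

\begin{lemma}\label{lem-G}
W.o.p., if there is no collapse at $k$ or at $k+1$, then
\begin{equation}\label{eq-G}
G_{k+1}\le\ep n\vee(G_k-cY_{k+1}).
\end{equation}
Consequently,
\begin{gather}
\P(G_k>\ep n)\le C\varphi\,n^{1-\ell}\log^2n+\negl,\label{eq-Gprob}\\
\E\big[Y_{k+1}\bone\{G_k>2\ep n\}\big]\le Cn\varphi+\negl .\label{eq-Gflux}
\end{gather}
\end{lemma}

\begin{proof}
Let $B=\{i\le(1-2\ep)n\}$. Its items have popularity at least $b_2>b_1$. Without a collapse at $k$ or $k+1$, we
have $Y_k\wedge Y_{k+1}\ge n^{2\gamma}$ and $R_{k+1}=V_{k+1}\setminus\tS_k$, and \eqref{eq-L} gives $L_k\ge c\log n$. By
\eqref{eq-upper} and \eqref{eq-lower},
\[
W(B\cap R_{k+1})\le Ce^{-(b_2-b_1)L_k}Y_{k+1}+\log^6n\le Cn^{-c}Y_{k+1}.
\]
Since $W(B\cap S(T_{k+1}))\le G_k+W(B\cap R_{k+1})$, \eqref{eq-G} follows from \eqref{eq-rec} with $\delta=\ep\wedge b$.

By Lemma \ref{lem-W}, $G_k\le Cn$ w.o.p. By Lemma \ref{lem-drift}, w.o.p.\ the sum of the terms $cY_l$ over
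$C'n^{1-\ell}\log^2n$ consecutive sweeps exceeds this bound, if $C'$ is large enough. If there is no collapse in
such a stretch, then $G\le\ep n$ at its end, by \eqref{eq-G}. A union bound gives \eqref{eq-Gprob}.

Finally let $H_k=(G_k-\ep n)^+$. By \eqref{eq-G} and $Y_{k+1}\le n$, for a small $c>0$ the variable
$H_{k+1}-H_k+cY_{k+1}\bone\{G_k>2\ep n\}$ is w.o.p.\ nonpositive when there is no collapse at $k$ or $k+1$. In any
case it is w.o.p.\ at most $Cn$. Taking expectations and using $\E H_{k+1}=\E H_k$ gives \eqref{eq-Gflux}.
\end{proof}

The next lemma is the only place where Assumption \ref{as-tail} is used.

\begin{lemma}\label{lem-rare}
If $\ep$ is small enough, then $\varphi\le n^{\ell-1-c}$.
\end{lemma}

\begin{proof}
Note that $\ell=\frac{\kappa}{\kappa+b}+o_\ep(1)$, $\nu=\frac{\kappa+a}{\kappa+b}+o_\ep(1)$ and $\gamma\varrho=o_\ep(1)$.

Suppose that (A) holds. As $\ep\to0$,
\[
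2\nu(\varrho-1)\longrightarrow\frac{2(\kappa^2-a^2)}{a(\kappa+b)}>\frac b{\kappa+b}=\lim_{\ep\to0}(1-\ell),
\]
where the first limit is infinite if $a=0$. The claim follows from the first bound in \eqref{eq-phi}.

Suppose now that (B) holds and $a>0$, and let $\bar y=\E Y_k$. Since
\[
\frac{\kappa+a}{\kappa+b}\Big(\frac{2\kappa}a-1\Big)-1=\frac{2\kappa^2-a^2-ab}{a(\kappa+b)}=:2\sigma>0,
\]
the second bound in \eqref{eq-phi} gives, for small $\ep$,
\begin{equation}\label{eq-phiy}
\varphi\le\bar y\,n^{-1-\sigma}.
\end{equation}
As $\sigma$ does not depend on $\ep$, it suffices to prove that $\bar y\le Cn^{\ell+o_\ep(1)}$.

\textbf{Step 1.} We bound $\bar y$ by the flow of popular items back into the exposed set. Let
$B=\{i\le(1+\ep)n\}$. Its items have popularity at least $b_0$, and at least $\ep n-1$ of them are exposed at any
time. If $\delta$ is small, the maximum in \eqref{eq-rec} must therefore be attained by its second term. With the
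constant $c$ of \eqref{eq-rec}, put
\[
\Delta=W(B\cap\tS_{k+1})-W(B\cap\tS_k)+cY_{k+1}.
\]
Then $\E\Delta=c\bar y$ by stationarity. By Lemma \ref{lem-W}, w.o.p.\ $\Delta\le Cn$ and
$\Delta\le W(B\cap R_{k+1})+n^\gamma$.

These two bounds and \eqref{eq-R} give $\Delta\le CY_{k+1}+2n^\gamma$. We use this on $\{G_k>2\ep n\}$, together with
\eqref{eq-Gflux}. The same two bounds and \eqref{eq-upper} give $\Delta\le Cne^{-b_0L_k}+2n^\gamma$, unless there is a
collapse at $k+1$. Therefore
\begin{equation}\label{eq-y}
\bar y\le Cn^\gamma+Cn\varphi+Cn\,\E\big[e^{-b_0L_k}\bone\{G_k\le2\ep n\}\big].
\end{equation}

\textbf{Step 2.} We bound $L_k$ from below on $\{G_k\le2\ep n\}$. On this event,
\[
W(\tS_k)\le\kappa_nM_n+(2\ep n+1)b_2^2+2\ep n\le KM_n,\qquad K=\kappa+o_\ep(1).
\]
Let $\theta=b_0/(K+\ep)=b/\kappa+o_\ep(1)$. We claim that, w.o.p.\ on this event,
\begin{equation}\label{eq-theta}
e^{-b_0L_k}\le C(n^\gamma/Y_k)^\theta .
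\end{equation}
This is clear if $Y_k\le Cn^\gamma$. Otherwise, Lemma \ref{lem-W} and Lemma \ref{lem-step}(i) at time $t_k$ show that
$L_k>1$ and $u(T_k+1)\ge cY_k$. A second application of Lemma \ref{lem-step}(i), at time $T_k+1$ and with the present
$K$, gives $(K+\ep)L_k\ge\log(Y_k/n^\gamma)-C$. This is \eqref{eq-theta}.

\textbf{Step 3.} We bound $\E Y_k^{-\theta}$ by going back one more sweep. Since $Y_k\ge1\vee|V_k|$, \eqref{eq-reserve}
yields
\[
Y_k^{-\theta}\le1\wedge\big(n^{\gamma-\theta\nu}e^{a_1\theta L_{k-1}}\big)\quad\text{w.o.p.}
\]
Let $\chi=a_1\theta/\kappa'=ab/\kappa^2+o_\ep(1)$. By (B), $\chi<1$ for small $\ep$. By \eqref{eq-tail},
\[
\P\big(e^{a_1\theta L_{k-1}}>x\mid\cF_{T_{k-1}}\big)\le CY_{k-1}^2x^{-2/\chi}+\negl .
\]
We bound this probability by $1$ for $x\le Y_{k-1}^\chi$, integrate over $0\le x\le n^{\theta\nu-\gamma}$, and apply Jensen's
inequality. The result is
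\[
\E Y_k^{-\theta}\le Cn^{\gamma-\theta\nu}\,\E Y_{k-1}^\chi\le Cn^{\gamma-\theta\nu}\,\bar y^{\,\chi}.
\]
We insert this and \eqref{eq-theta} in \eqref{eq-y}. By \eqref{eq-phiy}, the term $Cn\varphi$ can be absorbed in the
left-hand side. Hence
\[
\bar y\le Cn^\gamma+Cn^{\omega}\bar y^{\,\chi},\qquad
\omega=1-\theta\nu+(1+\theta)\gamma=\frac{\kappa^2-ab}{\kappa(\kappa+b)}+o_\ep(1).
\]
Since $\omega/(1-\chi)=\kappa/(\kappa+b)+o_\ep(1)$, we conclude that $\bar y\le Cn^{\ell+o_\ep(1)}$.
\end{proof}

\subsection{Completing the proof of Theorem \ref{thm-main}}

By Lemma \ref{lem-drift}, \eqref{eq-L} and Lemma \ref{lem-tail},
\begin{equation}\label{eq-EL}
c\log n\le\E L_k\le C\log n .
\end{equation}
By \eqref{eq-Gprob} and Lemma \ref{lem-rare}, $\P(G_k>\ep n)\le n^{-c}$.

We now estimate $\E Q_k$. By Lemma \ref{lem-W}, the misses up to time $t_k$ contribute at most $Cn$. The expected
number of later misses is $\E\int_{t_k\wedge T_{k+1}}^{T_{k+1}}p(O(t))\,dt$. By Lemma \ref{lem-W} and \eqref{eq-pS}, the
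integrand is w.o.p.\ at most $Cn$. If $G_k\le\ep n$ and $t\ge T_k+1$, then $O(t)\subset\tS_k$, so that
\[
p(O(t))\le M_n+(2\ep n+1)b_2+\ep n/b\le(1+o_\ep(1))M_n .
\]
Since $L_k\le\log^2n$ w.o.p.\ and $\E L_k^2\le Cn^2$, we obtain
\[
\E Q_k\le Cn+(1+o_\ep(1))M_n\,\E L_k+Cn^{1-c}\log^2n .
\]
On the other hand, $\E Q_k\ge M_n\E L_k$ by \eqref{eq-Mn}. From \eqref{eq-ratio} and \eqref{eq-EL} we get, uniformly in
the recurrent class,
\[
1\le\frac{r_n}{r_n^*}\le1+o_\ep(1)+\frac C{\log n}.
\]
Letting $n\to\infty$ and then $\ep\to0$ proves the first assertion. For one fixed $\ep$, the same bounds give
$cn\log n\le\E Q_k\le Cn\log n$, which is the second. \hfill$\Box$

\section{Appendix: Proof of Proposition \ref{prop-erg}}\label{sec-app}

Step 1 of the proof of Lemma \ref{lem-tail} does not use stationarity and applies from any state. So all $T_k$ are
finite, and the conditional means of $L_k$ and $Q_k$ given $X_k$ are bounded for fixed $n$.

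Let $F$ be the finite set of states in which all cached items belong to $B=\{1,\dots,n+1\}$. Starting at $T_k$,
consider the following pattern of requests. Request an uncached item of $B$. If this miss does not end the sweep,
request the same item again, which is a rescue. Then repeat. Under this pattern each sweep ends within $2n+1$
requests.

Follow the pattern for two sweeps. No item outside $B$ is requested, so all such items are exposed at time
$T_{k+1}$, and none of them is rescued afterwards. At the end of a sweep no exposed item remains in the cache, apart
from the one just inserted. Hence $X_{k+2}\in F$, and in every state
\[
\P(X_{k+2}\in F\mid X_k)\ge\big(p_{n+1}/p(\cN)\big)^{4n+2}.
\]

The hitting time of the finite set $F$ therefore has bounded expectation. It follows that the chain almost surely
enters a recurrent class which meets $F$, and that every such class is positive recurrent. The successive returns to a
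fixed state of the class split the process into i.i.d.\ cycles, whose durations and numbers of misses have finite
means. The strong law of large numbers gives the two limits in the proposition. Thus misses occur at the long-run rate
$\E Q_1/\E L_1$, while requests occur at rate $p(\cN)$. This proves \eqref{eq-ratio}. \hfill$\Box$

\begin{thebibliography}{99}

\bibitem{ADU} A.~V. Aho, P.~J. Denning and J.~D. Ullman.
Principles of optimal page replacement. \emph{J. ACM}, 18:80--93, 1971.

\bibitem{Che} H.~Che, Y.~Tung and Z.~Wang.
Hierarchical Web caching systems: modeling, design and experimental results.
\emph{IEEE J. Sel. Areas Commun.}, 20:1305--1314, 2002.

\bibitem{Corbato} F.~J. Corbat\'o.
A paging experiment with the Multics system. Report MAC-M-384, MIT Project MAC, 1968.

\bibitem{Fagin} R.~Fagin.
Asymptotic miss ratios over independent references. \emph{J. Comput. System Sci.}, 14:222--250, 1977.

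\bibitem{FRR} C.~Fricker, P.~Robert and J.~Roberts.
A versatile and accurate approximation for LRU cache performance.
In \emph{Proc. 24th International Teletraffic Congress}, 2012.

\bibitem{Gallo} M.~Gallo, B.~Kauffmann, L.~Muscariello, A.~Simonian and C.~Tanguy.
Performance evaluation of the random replacement policy for networks of caches. arXiv:1202.4880, 2012.

\bibitem{GLM} M.~Garetto, E.~Leonardi and V.~Martina.
A unified approach to the performance analysis of caching systems.
\emph{ACM Trans. Model. Perform. Eval. Comput. Syst.}, 1(3), 2016.

\bibitem{Jel} P.~R. Jelenkovi\'c.
Asymptotic approximation of the move-to-front search cost distribution and least-recently used caching fault
probabilities. \emph{Ann. Appl. Probab.}, 9:430--464, 1999.

\bibitem{JR} P.~R. Jelenkovi\'c and A.~Radovanovi\'c.
The persistent-access-caching algorithm. \emph{Random Structures Algorithms}, 33:219--251, 2008.

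\bibitem{JNT} B.~Jiang, P.~Nain and D.~Towsley.
On the convergence of the TTL approximation for an LRU cache under independent stationary request processes.
\emph{ACM Trans. Model. Perform. Eval. Comput. Syst.}, 3(4), 2018.

\bibitem{King} W.~F. King.
Analysis of demand paging algorithms. In \emph{Proc. IFIP Congress}, 485--490, 1971.

\bibitem{PP} G.~Pang and \'E.~Pardoux.
Functional law of large numbers and PDEs for epidemic models with infection-age dependent infectivity.
arXiv preprint, 2021.

\bibitem{TK} R.~H. Tanvir and G.~Kesidis.
Caching policies based on object sizes. arXiv:2610.21035, 2026.

\bibitem{WDV1} Y.~Wang, P.~Desnoyers and B.~Van Houdt.
Performance analysis of the randomized SIEVE/CLOCK cache replacement algorithm.
\emph{Proc. ACM Meas. Anal. Comput. Syst.}, 10(2), 2026.

\bibitem{WDV2} Y.~Wang, P.~Desnoyers and B.~Van Houdt.
TTL approximations for a family of CLOCK-like cache replacement policies. arXiv:2611.24549, 2026.

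\bibitem{SIEVE} Y.~Zhang, J.~Yang, Y.~Yue, Y.~Vigfusson and K.~V. Rashmi.
SIEVE is simpler than LRU: an efficient turn-key eviction algorithm for web caches.
In \emph{Proc. 21st USENIX Symposium on Networked Systems Design and Implementation}, 2024.

\end{thebibliography}

\end{document}
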